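# A square-root law for spectral gaps on S-adic nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bekka and Guivarc'h proved that a group of automorphisms of an $S$-adic nilmanifold $X$ has a spectral gap if and only if it has one on the abelianized solenoid $T$. We prove a universal quantitative form of this theorem. For every discrete probability measure on the affine group, the norm of the averaging operator on $L^2_0(X)$ equals its norm on the maximal two-step factor, and is at most the square root of its norm on $L^2_0(T)$. The exponent $1/2$ is optimal. We also extend the qualitative equivalence to arbitrary Borel probability measures on the affine group. The set $S$ may be infinite.

## 1. Introduction

Let $S$ be a set of places of $\mathbb Q$ containing $\infty$. Let $\mathbb A$ be the restricted product of the fields $\mathbb Q_p$, $p\in S$, and let $R=\mathbb Z[1/p:p\in S\setminus\{\infty\}]$. Let $\mathbf U\ne1$ be a unipotent $\mathbb Q$-group, and put
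$$U=\mathbf U(\mathbb A),\qquad \Lambda=\mathbf U(R),\qquad X=U/\Lambda .$$
Section 2 allows more general lattices $\Lambda$, so that $S=\{\infty\}$ gives all compact real nilmanifolds. Taking all places gives the adelic nilmanifolds.

Let $T=U/[U,U]\Lambda$ be the associated solenoid and $X_2=U/[U,[U,U]]\Lambda$ the maximal two-step factor. Let $\mathrm{Aut}(X)$ be the countable group of continuous automorphisms of $U$ preserving $\Lambda$. Put $\mathrm{Aff}(X)=U\rtimes\mathrm{Aut}(X)$, with projection $\theta$ onto $\mathrm{Aut}(X)$, and let $\kappa$ be the Koopman representation.

For a Borel probability measure $\nu$ on $\mathrm{Aff}(X)$ and $Y\in\{X,X_2,T\}$, write $\|\nu\|_Y$ for the norm of $\kappa(\nu)=\int\kappa(g)\,d\nu(g)$ on the space $L^2_0(Y)$ of functions of mean zero. Call $\nu$ *discrete* if it is carried by a countable set. A countable group $H\subset \mathrm{Aff}(X)$ has a *spectral gap* on $Y$ if it has no almost invariant vectors in $L_0^2(Y)$. Equivalently, $\|\nu\|_Y<1$ for a probability measure $\nu$ on $H$ charging every element.

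### Known results

- Bekka and Guivarc'h proved that a countable group has a spectral gap on $X$ if and only if it has one on $T$. They did so for affine groups when $S=\{\infty\}$ [BG1, Theorem 1], and for groups of automorphisms when $S$ is finite [BG2, Theorem 1]. They note in [BG2] that their approach does not seem to give estimates of $\|\nu\|_X$ for general $\mathbf U$.
- Bekka and Francini [BF] characterized the countable affine groups with a spectral gap on a solenoid.
- Norm estimates are known for particular two-step groups. For the Heisenberg group of dimension $2n+1$ and $\nu$ on $\Gamma\subset\mathrm{Sp}_{2n}(R)$,
$$\|\nu\|_X\le\max\big\{\|\nu\|_T,\ \|\mathrm{reg}_\Gamma(\nu)\|^{1/(2n+2)}\big\},\tag{1}$$
where $\mathrm{reg}_\Gamma$ is the regular representation. This is due to Bekka and Heu [BH] in the real case and to [BG2] for finite $S$.

To my knowledge, no bound for $\|\nu\|_X$ in terms of $\|\nu\|_T$ valid for all nilmanifolds was known, even in the real case.

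### New results

**Theorem A.** *For every $X$ and every discrete probability measure $\nu$ on $\mathrm{Aff}(X)$,*
$$\boxed{\ \|\nu\|_T\ \le\ \|\nu\|_X\ =\ \|\nu\|_{X_2}\ \le\ \|\nu\|_T^{1/2}.\ }$$
*For an arbitrary Borel probability measure, $\|\nu\|_X\le\|\theta_*\nu\|_T^{1/2}$.*

For discrete $\nu$, the gap $1-\|\nu\|_X$ is therefore at least half the gap on $T$, whatever the dimension, the nilpotency class, the lattice and $S$. Taking convolution powers gives the same relations between spectral radii.

**Theorem B.** *For any $S$, let $X$ be the five-dimensional Heisenberg nilmanifold. There are $c>0$ and finitely supported symmetric probability measures $\nu_n$ on $\mathrm{Aut}(X)$ such that*
$$0<\|\nu_n\|_T\to0\qquad\text{and}\qquad\|\nu_n\|_X\ge c\,\|\nu_n\|_T^{1/2}.$$
*Thus $t^{1/2}$ in Theorem A cannot be replaced by any function that is $o(t^{1/2})$ as $t\to 0$.*

Discreteness is needed for the boxed inequality. On the real three-dimensional Heisenberg nilmanifold, let $\nu$ be uniform on the translations $(x,0)$, $x\in[0,1]^2$. Then $\|\nu\|_T=0$, while $\|\nu\|_X>0$ because the Weyl transform is injective. The qualitative theorem nevertheless holds without any countability assumption.

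**Theorem C.** *For every Borel probability measure $\nu$ on $\mathrm{Aff}(X)$, we have $\|\nu\|_X<1$ if and only if $\|\nu\|_T<1$.*

### Consequences of Theorem A

**Affine and adelic actions.** For every $S$ and every countable $H\subset\mathrm{Aff}(X)$, the following are equivalent: a spectral gap on $X$, a spectral gap on $T$, and strong ergodicity on $X$. The first two are equivalent by Theorem A. A gap implies strong ergodicity, which passes to $T$ and there implies a gap [BF, Corollary 4]. This contains the main theorem of [BG2].

**The Heisenberg bound.** For $\Gamma\subset\mathrm{SL}_2(R)$, stabilizers of nonzero vectors are abelian, so $\|\nu\|_T\le\|\mathrm{reg}_\Gamma(\nu)\|$. Hence, for $n=1$, the exponent $1/4$ in (1) improves to $1/2$.

**Uniformity in the class.** Let $\nu$ be uniform on the automorphisms $(x,y)\mapsto(xy^2,y)$ and $(x,y)\mapsto(x,yx^2)$ of the free group $F_2$ and their inverses. They act on the real nilmanifold $X$ whose lattice is the free nilpotent group of rank two and class $s$. Their abelianizations generate Sanov's free group, so Kesten's formula gives $\|\nu\|_T\le\sqrt3/2$. Thus $\|\nu\|_X\le(3/4)^{1/4}$ for every $s$.

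### Method

The proofs in [BG1, BG2] use decay of matrix coefficients and an induction on Zariski closures. We instead attach to each piece of $L^2(X)\ominus L^2(T)$ a rational subspace $W$ of $\widehat T\otimes\mathbb Q$. We majorize that piece by the linear action on $L^2(W\otimes\mathbb A)$, and then sample at rational points.

The majorization follows the idea of Herz's principle and its noncommutative version [AD]. It also uses the classical fact that the Weyl transform turns conjugation by the Weil representation into the linear action on phase space.

## 2. Preliminaries

For a finite-dimensional $\mathbb Q$-vector space $F$, write $F_{\mathbb A}=F\otimes\mathbb A$ and $F_p=F\otimes\mathbb Q_p$. The character
$$e(x)=e^{2\pi ix_\infty}\prod_{p\in S\setminus\{\infty\}}e^{-2\pi i\{x_p\}}$$
identifies $F^*_{\mathbb A}$ with the dual group of $F_{\mathbb A}$. The subgroup $R\subset\mathbb A$ is discrete, cocompact, and its own annihilator.

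Call a subset $\Delta\subset F\cong\mathbb Q^d$ *arithmetic* if $cR^d\subset\Delta\subset c^{-1}R^d$ for some integer $c\ge1$. This is independent of the basis and passes to rational subspaces and quotients. An arithmetic additive subgroup is a free $R$-module and a cocompact lattice in $F_{\mathbb A}$. Its annihilator is an arithmetic subgroup of $F^*$.

Let $\mathfrak u$ be the rational Lie algebra of $\mathbf U$. We allow any subgroup $\Lambda\subset\mathbf U(\mathbb Q)$ such that $\log\Lambda$ is arithmetic; $\mathbf U(R)$ is one. Induction through the centre shows that $\Lambda$ is a cocompact lattice. Every ideal $\mathfrak k\subset\mathfrak u$ defines a factor $X_{\mathfrak k}=U/\exp(\mathfrak k_{\mathbb A})\Lambda$ of the same kind.

A continuous automorphism of $U$ preserves the identity component $\mathbf U(\mathbb R)$ and each group $\mathbf U(\mathbb Q_p)=\{u:u^{p^n}\to1\}$. It is therefore given by automorphisms of the $\mathfrak u_p$. If it preserves $\Lambda$, these all have the same rational matrix. Thus $\mathrm{Aut}(X)\subset\mathrm{Aut}_{\mathbb Q}(\mathfrak u)$.

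### The solenoid

Put $V=\mathfrak u/[\mathfrak u,\mathfrak u]$. For $w\in V^*_{\mathbb A}$, define a character of $U$ by $e_w(\exp x)=e(w(x))$. The characters of $T$ are the $e_w$ with $w$ in an arithmetic subgroup $D\subset V^*$. Writing $\alpha w=w\circ\alpha^{-1}$, we have
$$\kappa(u\alpha)e_w=\overline{e_{\alpha w}(u)}\,e_{\alpha w}\qquad(u\in U,\ \alpha\in\mathrm{Aut}(X)).\tag{2}$$

Let $\lambda$ be the permutation representation of $\mathrm{Aut}(X)$ on $\ell^2(D\setminus0)$, and set
$$\rho(\nu)=\|\lambda(\theta_*\nu)\|=\|\theta_*\nu\|_T .$$

**Lemma 1.** *We have $\|\nu\|_T\le\rho(\nu)$, with equality if $\nu$ is discrete.*

*Proof.* The inequality follows from (2) by taking absolute values of Fourier coefficients.

For the converse, let $f,f'\ge0$ be finitely supported unit vectors in $\ell^2(D\setminus0)$. For $n\ge1$, put $f_n=\sum f(w)e_{nw}$ and define $f'_n$ likewise. These are unit vectors in $L_0^2(T)$, and
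$$\langle\kappa(u\alpha)f_n,f_n'\rangle=\sum_w f(w)f'(\alpha w)\,\overline{e_{\alpha w}(u)}^{\,n}.$$
Only countably many phases $e_{\alpha w}(u)$ occur as $u\alpha$ ranges over the atoms of $\nu$. By Dirichlet's theorem, their $n$-th powers all tend to $1$ along some sequence of positive integers $n$. Dominated convergence gives $\|\nu\|_T\ge\langle\lambda(\theta_*\nu)f,f'\rangle$. Take the supremum over $f,f'$. ∎

### A decomposition of $L_0^2(X)$

Consider pairs $i=(\mathfrak k,\ell)$, where $\mathfrak k\subset\mathfrak u$ is an ideal, the quotient $\mathfrak n=\mathfrak u/\mathfrak k$ has one-dimensional centre $\mathfrak z$, and $\ell\in\mathfrak z^*\setminus0$. Put
$$\mathcal H_i=\{\xi\in L^2(X_{\mathfrak k}):\ \kappa(\exp z)\xi=e(\ell(z))\xi\ \text{ for all }z\in\mathfrak z_{\mathbb A}\}.$$
Let $I$ be the countable set of pairs with $\mathcal H_i\neq0$. Each $\mathcal H_i$ is $U$-invariant. The group $\mathrm{Aut}(X)$ acts on $I$, and $\kappa(\alpha)\mathcal H_i=\mathcal H_{\alpha i}$.

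**Lemma 2.**

(a) *Let $\mathfrak m$ be an ideal of $\mathfrak u_p$, where $p\in S$. If $\mathfrak m\subset\mathfrak k_p$, then $\exp\mathfrak m$ acts trivially on $\mathcal H_i$. Otherwise some element of $\exp\mathfrak m$ acts on $\mathcal H_i$ by a scalar different from $1$.*

(b) *There is an orthogonal decomposition $L_0^2(X)=\bigoplus_{i\in I}\mathcal H_i$.*

*Proof.* A nonzero ideal of $\mathfrak n_p$ meets the centre nontrivially, so it contains $\mathfrak z_p$. This gives (a).

Pairs with the same $\mathfrak k$ and different $\ell$ give orthogonal spaces. If $\mathfrak k'\not\subset\mathfrak k$, orthogonality follows from (a) with $\mathfrak m=\mathfrak k'_\infty$.

To show that the spaces span, use induction on $\dim\mathfrak u$. The centre $Z$ of $U$ acts through the compact group $Z/(Z\cap\Lambda)$. So $L_0^2(X)$ is a sum of eigenspaces with characters $e\circ\ell$, where $\ell$ is a rational functional on the centre of $\mathfrak u$. If $\ker\ell\ne0$, the eigenspace lies in $L_0^2(X_{\ker\ell})$ and induction applies. Otherwise the centre is one-dimensional and the eigenspace is $\mathcal H_{(0,\ell)}$. ∎

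Let $s(i)$ be the nilpotency class of $\mathfrak u/\mathfrak k$, and put $\mathcal H^{(s)}=\bigoplus_{s(i)=s}\mathcal H_i$. These spaces are $\mathrm{Aff}(X)$-invariant, and Lemma 2 gives
$$L_0^2(T)=\mathcal H^{(1)},\qquad L_0^2(X_2)=\mathcal H^{(1)}\oplus\mathcal H^{(2)}.\tag{3}$$

## 3. Majorization by a linear action

Fix $i\in I$ with $s=s(i)\ge2$. Let $C^1\mathfrak n=\mathfrak n$ and $C^{j+1}\mathfrak n=[\mathfrak n,C^j\mathfrak n]$. Then $C^s\mathfrak n=\mathfrak z$. Put $\mathfrak a=C^{s-1}\mathfrak n$. Since $[C^2\mathfrak n,\mathfrak a]=0$, the formula
$$b(a)(x)=\ell([x,a])$$
defines a linear map $b:\mathfrak a\to V^*$. Its kernel is $\mathfrak z$. We use $b$ to identify $\mathfrak a/\mathfrak z$ with the nonzero rational subspace
$$W_i=b(\mathfrak a)\subset V^*.$$

Give $W_{i,\mathbb A}$ the Haar measure for which $W_i\cap D$ has covolume one. Each $\alpha\in\mathrm{Aut}(X)$ maps $W_{i,\mathbb A}$ onto $W_{\alpha i,\mathbb A}$ and respects these measures, since it preserves $D$.

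For $u=\exp x\in U$ and $a\in\mathfrak a_{\mathbb A}$, the element $[x,a]$ is central. Hence on $\mathcal H_i$,
$$\kappa(u)\kappa(\exp a)\kappa(u)^{-1}=e(b(a)(x))\,\kappa(\exp a).\tag{4}$$

**Proposition 3.** *There are maps $\Phi_i:\mathcal H_i\to L^2(W_{i,\mathbb A})$, taking values in the nonnegative functions, such that:*

1. $\|\Phi_i\xi\|=\|\xi\|$;
2. $\Phi_{\alpha i}(\kappa(u\alpha)\xi)=(\Phi_i\xi)\circ\alpha^{-1}$ *for all $u\alpha\in\mathrm{Aff}(X)$;*
3. $|\langle\xi,\eta\rangle|\le\langle\Phi_i\xi,\Phi_i\eta\rangle$ *if $s(i)\ge3$;*
4. $|\langle\xi,\eta\rangle|^2\le\|\xi\|\,\|\eta\|\,\langle\Phi_i\xi,\Phi_i\eta\rangle$ *if $s(i)=2$.*

*Proof.* **The case $s\ge3$.** Here $\mathfrak a$ is abelian, because $2(s-1)\ge s+1$. Let $P$ be the projection-valued spectral measure of $\exp\mathfrak a_{\mathbb A}$ on $\mathcal H_i$. It is carried by
$$Y=\{y\in\mathfrak a^*_{\mathbb A}:y|_{\mathfrak z}=\ell\},$$
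which is a coset of the dual group $W^*_{i,\mathbb A}$ of $W_{i,\mathbb A}$. Give $Y$ the translate of the dual Haar measure.

By (4),
$$\kappa(u)P(\Omega)\kappa(u)^{-1}=P(\Omega-t_u),\qquad\text{where } t_u(a)=b(a)(\log u).$$
The map $u\mapsto t_u$ is onto $W^*_{i,\mathbb A}$, since $b$ is injective on $\mathfrak a/\mathfrak z$.

It follows that $P$ is absolutely continuous. Indeed, if $\Omega$ is Haar-null, Fubini's theorem gives $\int\|P(\Omega-t)\xi\|^2dt=0$ for every $\xi$. Taking $\xi$ in a countable dense set, we get $P(\Omega-t)=0$ for some $t$. Hence $P(\Omega)=0$.

Write $\langle P(dy)\xi,\xi\rangle=r_\xi(y)^2dy$ with $r_\xi\ge0$. Choose $y_0\in Y$ and set
$$\Phi_i\xi=\big|\mathcal F\big(r_\xi(y_0+\cdot)\big)\big|,$$
where $\mathcal F$ is the unitary Fourier transform. Property 1 is Plancherel's theorem. Translating a function does not change the modulus of its Fourier transform. So $\Phi_i$ is independent of $y_0$, and $\Phi_i(\kappa(u)\xi)=\Phi_i\xi$ for $u\in U$.

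By Cauchy–Schwarz, the density of $\langle P(dy)\xi,\eta\rangle$ has modulus at most $r_\xi r_\eta$. Plancherel's theorem then gives
$$|\langle\xi,\eta\rangle|\le\int_Yr_\xi r_\eta\le\langle\Phi_i\xi,\Phi_i\eta\rangle .$$

**The case $s=2$.** Now $\mathfrak a=\mathfrak n$ is a Heisenberg algebra. We use two classical facts about Heisenberg groups over locally compact abelian groups [Ma, We].

First, there is a unique irreducible representation $(\pi,\mathcal K)$ of $\exp\mathfrak n_{\mathbb A}$ with central character $e\circ\ell$. Every representation with this central character is a multiple of $\pi$.

Second, for a suitable $c_i>0$, the transform $\widehat Q(a)=c_i\operatorname{tr}(\pi(\exp a)Q)$ extends from trace-class to Hilbert–Schmidt operators and satisfies
$$\operatorname{tr}(Q_1Q_2^*)=\int_{W_{i,\mathbb A}}\widehat Q_1\,\overline{\widehat Q_2}.\tag{5}$$
The integrand, like $|\widehat Q|$, depends only on $a$ modulo $\mathfrak z_{\mathbb A}$.

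Write $\mathcal H_i=\mathcal K\otimes\mathcal M$ and regard its vectors as Hilbert–Schmidt operators $\overline{\mathcal M}\to\mathcal K$. Set
$$r_\xi=(\xi\xi^*)^{1/2},\qquad\Phi_i\xi=|\widehat{r_\xi}|.$$
The operator $\xi\xi^*$ is determined by the identities $\operatorname{tr}(\pi(u)\xi\xi^*)=\langle\kappa(u)\xi,\xi\rangle$. Hence $\Phi_i$ is independent of the choices made. Property 1 follows from (5).

We have $r_{\kappa(u)\xi}=\pi(u)r_\xi\pi(u)^{-1}$. By (4), this conjugation multiplies $\widehat{r_\xi}$ by a character. So again $\Phi_i(\kappa(u)\xi)=\Phi_i\xi$.

The next estimate is a known trace inequality (compare [AD, Lemma 2.1]). Polar decomposition and Hölder's inequality for Schatten norms give
$$\begin{aligned}|\langle\xi,\eta\rangle|\le\|r_\eta r_\xi\|_1
&\le\|r_\eta^{1/2}\|_4\,\|r_\eta^{1/2}r_\xi^{1/2}\|_2\,\|r_\xi^{1/2}\|_4\\
&=\big(\|\eta\|\,\operatorname{tr}(r_\xi r_\eta)\,\|\xi\|\big)^{1/2}.\end{aligned}$$
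By (5), $\operatorname{tr}(r_\xi r_\eta)\le\langle\Phi_i\xi,\Phi_i\eta\rangle$. This proves property 4.

**Equivariance.** In both cases, $\Phi_i$ depends only on $(\mathfrak n,\ell)$, the representation on $\mathcal H_i$, and the Haar measure on $W_{i,\mathbb A}$. The maps $\alpha$ and $\kappa(\alpha)$ carry these data to the data for $\alpha i$. Together with invariance under $U$, this proves property 2. ∎

## 4. Proof of Theorem A

Define a unitary representation $\tau$ of $\mathrm{Aut}(X)$ on $\bigoplus_{s(i)\ge2}L^2(W_{i,\mathbb A})$ by $(\tau(\alpha)F)_{\alpha i}=F_i\circ\alpha^{-1}$.

**Lemma 4.** *We have $\|\tau(\theta_*\nu)\|\le\rho(\nu)$.*

*Proof.* A *test function* will mean a finite sum of products of a function in $C_c^\infty$ at the real place with a locally constant, compactly supported function at the finite places. Test functions are dense in $L^2$, and are stable under products and rational linear isomorphisms.

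Let $t_\varepsilon\in\mathbb A^\times$ have real component $\varepsilon>0$ and all other components $1$. Put $d_i=\dim W_i\ge1$. For a test function $\varphi$ on $W_{i,\mathbb A}$, we claim that
$$\lim_{\varepsilon\to0}\ \varepsilon^{d_i}\sum_{w\in (W_i\cap D)\setminus0}\varphi(t_\varepsilon w)=\int\varphi.\tag{6}$$
Adding the term $w=0$ does not affect the limit. By Poisson summation, the expression then equals $\sum_{y\in(W_i\cap D)^\perp}\widehat\varphi(t_\varepsilon^{-1}y)$. Since $\widehat\varphi$ has compact support at the finite places, the contributing $y$ lie in a fixed $\mathbb Z$-lattice of $W_i^*$. Rapid decay at the real place shows that the sum over $y\ne0$ tends to zero. This proves (6).

Let $F=(F_i)$ be a finitely supported family of test functions. For $w\in D\setminus0$, put
$$f_\varepsilon(w)=\Big(\sum_{i:\,w\in W_i}\varepsilon^{d_i}|F_i(t_\varepsilon w)|^2\Big)^{1/2}.$$
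By (6), $\|f_\varepsilon\|\to\|F\|$. Define $f'_\varepsilon$ in the same way from a second such family $F'$.

Each $\alpha$ commutes with $t_\varepsilon$. So (6) and Cauchy–Schwarz in the index $i$ give
$$\begin{aligned}|\langle\tau(\alpha)F,F'\rangle|
&=\lim_{\varepsilon\to0}\Big|\sum_{w\in D\setminus0}\ \sum_{i:\,w\in W_i}\varepsilon^{d_i}F_i(t_\varepsilon w)\overline{F'_{\alpha i}(t_\varepsilon\alpha w)}\Big|\\
&\le\liminf_{\varepsilon\to0}\,\langle\lambda(\alpha)f_\varepsilon,f'_\varepsilon\rangle .\end{aligned}$$
Integrating over $\alpha$ and applying Fatou's lemma, we obtain $|\langle\tau(\theta_*\nu)F,F'\rangle|\le\rho(\nu)\|F\|\|F'\|$. ∎

*Proof of Theorem A.* For $\xi=\sum\xi_i\in\mathcal H^{(s)}$ with $s\ge2$, put $\Phi\xi=(\Phi_i\xi_i)_i$. Then
$$\|\Phi\xi\|=\|\xi\|,\qquad\Phi(\kappa(g)\xi)=\tau(\theta g)\Phi\xi.$$
Let $\xi,\eta\in\mathcal H^{(s)}$ be unit vectors.

If $s\ge3$, summing property 3 over $i$ gives $|\langle\kappa(g)\xi,\eta\rangle|\le\langle\tau(\theta g)\Phi\xi,\Phi\eta\rangle$.

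If $s=2$, property 4 and Cauchy–Schwarz give
$$|\langle\xi,\eta\rangle|\le\sum_i(\|\xi_i\|\|\eta_i\|)^{1/2}\langle\Phi_i\xi_i,\Phi_i\eta_i\rangle^{1/2}\le\langle\Phi\xi,\Phi\eta\rangle^{1/2}.$$
Applied to $\kappa(g)\xi$, this gives $|\langle\kappa(g)\xi,\eta\rangle|\le\langle\tau(\theta g)\Phi\xi,\Phi\eta\rangle^{1/2}$.

Integrate against $\nu$, using Jensen's inequality when $s=2$. With Lemmas 1 and 4, we obtain
$$\|\kappa(\nu)|_{\mathcal H^{(s)}}\|\le\begin{cases}\rho(\nu),&s\ne2,\\ \rho(\nu)^{1/2},&s=2.\end{cases}$$
Thus $\|\nu\|_X\le\rho(\nu)^{1/2}$ for every Borel probability measure $\nu$.

If $\nu$ is discrete, Lemma 1 says that the norm on $\mathcal H^{(1)}$ is exactly $\rho(\nu)$. The spaces with $s\ge3$ therefore do not affect the maximum over $s$, and (3) completes the proof. ∎

## 5. Proof of Theorem B

Let $\beta$ be the standard symplectic form in dimension four. Take the Heisenberg group with law
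$$(x,t)(x',t')=(x+x',t+t'+\beta(x,x'))$$
and the lattice $\Lambda=R^4\times R$. The group $\Gamma=\mathrm{Sp}_4(\mathbb Z)$ acts by $\gamma(x,t)=(\gamma x,t)$. We identify $V^*$ with $\mathbb Q^4$ through $\beta$.

Normalize the Haar measure $m$ of $G=\mathrm{Sp}_4(\mathbb R)$ so that $G/\Gamma$ has volume one. Fix $b$ so large that the image $\bar B$ of $B=\{g\in G:\|g\|\le b\}$ in $G/\Gamma$ has volume at least $2/3$. The set $B$ is compact and symmetric. It is invariant under $G\cap\mathrm O(4)$, which acts transitively on the unit sphere $\mathbb S^3$.

For $L\ge1$, choose a diagonal $a\in G$ with singular values $L,1,1,L^{-1}$. Define finitely supported weights on $\Gamma$ by
$$\psi(\gamma)=m(B\cap a^{-1}B\gamma).$$
Their support lies in $BaB$. All implied constants below are independent of $L$.

**Total mass.** Put $n(h)=\#\{\gamma\in\Gamma:h\gamma^{-1}\in B\}$. Then $n(h)\le|\Gamma\cap B^2|$, and $n(h)\ge1$ if $h\Gamma\in\bar B$. Hence
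$$\sum_\gamma\psi(\gamma)=\int_Bn(ag)\,dg\ge\mathrm{vol}(\bar B\cap a^{-1}\bar B)\ge\tfrac13.\tag{7}$$

**Upper bound on the solenoid.** If $ag\gamma^{-1}\in B$, then $|\gamma x|\ge|agx|/b$. So for $x\in\mathbb R^4\setminus0$,
$$\sum_\gamma\psi(\gamma)|\gamma x|^{-2}\ll\int_B|agx|^{-2}dg\ll|x|^{-2}\int_{\mathbb S^3}|ay|^{-2}dy.$$
By homogeneity, the last integral is at most a constant times
$$\int_{[-1,1]^2}\int_{\mathbb R}\frac{dy_1}{L^2y_1^2+y_2^2+y_3^2}\,dy_2\,dy_3=\frac\pi L\int_{[-1,1]^2}\frac{dy_2\,dy_3}{\sqrt{y_2^2+y_3^2}}\ll\frac1L .$$
The weights $\psi(\gamma^{-1})=m(B\cap aB\gamma)$ satisfy the same estimate, since $a^{-1}$ has the same singular values as $a$. Schur's test with the function $|x|^{-2}$ gives
$$\Big\|\sum_\gamma\psi(\gamma)\lambda(\gamma)\Big\|\ll L^{-1}.\tag{8}$$

**Lower bound on the nilmanifold.** The quotient of $X$ by $\prod_{p\in S\setminus\{\infty\}}\mathbf U(\mathbb Z_p)$ is, $\Gamma$-equivariantly, the real Heisenberg nilmanifold. In the $L^2$ space of this quotient, consider the subspace with central character $e^{2\pi it}$. It has the form $\mathcal K\otimes\mathbb C^k$ with $1\le k<\infty$, where $(\pi,\mathcal K)$ is the Schrödinger representation.

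By the Stone–von Neumann theorem and Schur's lemma, on this subspace
$$\kappa(\gamma)=\omega(\gamma)\otimes\sigma(\gamma),$$
where both factors are unitary and $\omega(\gamma)\pi(u)\omega(\gamma)^{-1}=\pi(\gamma u)$.

The Gaussian unit vector $\xi_0\in\mathcal K$ satisfies $\langle\pi(x,0)\xi_0,\xi_0\rangle=e^{-\pi|x|^2}$. Choose the phase of $\omega(\gamma)$ so that $\langle\omega(\gamma)\xi_0,\xi_0\rangle\ge0$. Apply (5) to the projections onto $\xi_0$ and $\omega(\gamma)\xi_0$. If $s_1,\dots,s_4$ are the singular values of $\gamma^{-1}$, we get
$$\langle\omega(\gamma)\xi_0,\xi_0\rangle^2=\frac{\int e^{-\pi(|x|^2+|\gamma^{-1}x|^2)}dx}{\int e^{-2\pi|x|^2}dx}=\prod_{j=1}^4\Big(\frac2{1+s_j^2}\Big)^{1/2}\gg\frac1L\tag{9}$$
for $\gamma\in BaB$.

Cover $\mathrm U(k)$ by a fixed finite number of operator-norm balls of radius $1/2$. By (7), for one of these balls, with centre $\sigma_0\in \mathrm U(k)$, the set of $\gamma$ with $\sigma(\gamma)$ in the ball has $\psi$-mass $\gg1$. Let $\nu$ be the normalized restriction of $\psi$ to this set.

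Since $\nu\le C\psi$ pointwise for a fixed $C$, (8) gives $0<\|\nu\|_T\ll L^{-1}$. For a unit vector $v\in\mathbb C^k$, (9) gives
$$\|\nu\|_X\ge\operatorname{Re}\langle\kappa(\nu)(\xi_0\otimes v),\xi_0\otimes\sigma_0v\rangle\gg L^{-1/2}.$$

Finally, replace $\nu$ by the symmetric measure $\check\nu*\nu$, where $\check\nu$ is the image of $\nu$ under inversion. This squares both norms. Letting $L\to\infty$ proves Theorem B. ∎

## 6. Proof of Theorem C

A non-discrete measure may owe its gap partly to translations and partly to its linear part. We first locate the pieces $\mathcal H_i$ on which a countable subgroup can have almost invariant vectors. We then treat those pieces using commutators of translations.

### 6.1. Where almost invariant vectors live

The following lemma is a form of strong relative property (T). See [Ra] for related results on Lie groups.

**Lemma 5.** *Let $\mathfrak n$ be a nilpotent Lie algebra over $\mathbb Q_p$, $p\le\infty$, on which a countable group $H$ acts by automorphisms. Let $\mathfrak m$ be an invariant ideal, and put $N=\exp\mathfrak n$, $M=\exp\mathfrak m$. Suppose $H$ fixes no probability measure on the projective space of $(\mathfrak m/[\mathfrak n,\mathfrak m])^*$. Then a separable unitary representation $\pi$ of $N\rtimes H$ without nonzero $M$-fixed vectors has no almost $H$-invariant vectors.*

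*Proof.* Use induction on $\dim\mathfrak n$; the case $\mathfrak m=0$ is trivial. Let $M'=\exp[\mathfrak n,\mathfrak m]$. The $M'$-fixed vectors form a subrepresentation, so it suffices to treat two cases.

*Case 1: $M'$ acts trivially.* The spectral measures for $M/M'$ live on $(\mathfrak m/[\mathfrak n,\mathfrak m])^*\setminus0$. Given almost invariant unit vectors, push their spectral measures to the projective space. Any weak limit is an invariant probability measure, contrary to the hypothesis.

*Case 2: $M'$ has no nonzero fixed vectors.* The group $N$ is of type I [Ki, Mo]. Thus $\mathcal A=\pi(N)''$ is a direct integral $\int^\oplus\mathcal B(\mathcal K_\sigma)$ over irreducible representations $\sigma$ of $N$. Almost none of these has a nonzero $M'$-fixed vector.

The standard form of $\mathcal A$ is the direct integral $L^2(\mathcal A)=\int^\oplus\mathrm{HS}(\mathcal K_\sigma)$ of the spaces of Hilbert–Schmidt operators. By [Ha], conjugation on $\mathcal A$ is implemented by a unitary representation of $N\rtimes H$ on $L^2(\mathcal A)$. The group $N$ acts by conjugation in each fibre, so its centre acts trivially. Moreover, normal states $\varphi$ correspond equivariantly to unit vectors $\varphi^{1/2}$, with
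$$\|\varphi^{1/2}-\psi^{1/2}\|^2\le\|\varphi-\psi\|.$$
So almost $H$-invariant vectors for $\pi$ give such vectors in $L^2(\mathcal A)$.

The hypothesis on $\mathfrak m$ passes to the quotient of $\mathfrak n$ by its centre. By induction, it remains to show that $L^2(\mathcal A)$ has no nonzero $M$-fixed vector.

Suppose a nonzero Hilbert–Schmidt operator commutes with $\sigma(M)$. Then $\sigma|_M$ has a finite-dimensional subrepresentation. As $M$ is divisible and nilpotent, the Lie–Kolchin theorem gives an eigenvector of $M$. The eigencharacters of $M$ in $\mathcal K_\sigma$ form a countable $N$-invariant subset of $(\mathfrak m/[\mathfrak m,\mathfrak m])^*$. One-parameter subgroups of $N$ act polynomially, and a polynomial map with countable range is constant. So every eigencharacter is $N$-fixed, hence trivial on $M'$. The eigenvector is then $M'$-fixed, which is impossible for almost every $\sigma$. ∎

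For $i=(\mathfrak k,\ell)\in I$, put $E_i=\{w\in V^*:w(\mathfrak k)=0\}$.

**Proposition 6.** *Let $H\subset\mathrm{Aff}(X)$ be a countable group. There is an $H$-invariant subspace $E\subset V^*$ such that the image of $H$ in $\mathrm{GL}(E)$ is an amenable discrete group, and $H$ has no almost invariant vectors in $\bigoplus_{E_i\not\subset E}\mathcal H_i$.*

*Proof.* Call a finite-dimensional $H$-module over $\mathbb Q_p$ *amenable* if the image of $H$ has amenable closure. This property passes to submodules, quotients, duals and extensions. For extensions, note that the block triangular group formed from the two closures has an abelian normal subgroup with amenable quotient. By Furstenberg's lemma [BF, Proposition 10], the span of the support of an invariant probability measure on a projective space is an amenable module.

For $p\in S$, the group $H$ acts on $\mathfrak u_p$ by conjugation. Choose an invariant ideal $\mathfrak m=\mathfrak m(p)$ of minimal dimension such that $\mathfrak u_p/\mathfrak m$ is amenable. It satisfies the hypothesis of Lemma 5. Otherwise $\mathfrak m/[\mathfrak u_p,\mathfrak m]$ would have a nonzero amenable quotient $\mathfrak m/\mathfrak m'$, and the ideal $\mathfrak m'$ would contradict minimality.

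Set
$$E=\{w\in V^*:w(\mathfrak m(p))=0\text{ for all }p\in S\}.$$
Each $E\otimes\mathbb Q_p$ is a submodule of $(\mathfrak u_p/\mathfrak m(p))^*$, so it is amenable. The image of $H$ in $\mathrm{GL}(E)$ preserves the free $R$-module $D\cap E$. Each of its finitely generated subgroups is therefore discrete in a finite product of groups $\mathrm{GL}(E\otimes\mathbb Q_p)$, $p\in S$, and lies in a product of amenable closed subgroups. Hence the image of $H$ is amenable.

Since $V^*$ is finite-dimensional, a finite set $S_0\subset S$ suffices in the definition of $E$. If $E_i\not\subset E$, then $\mathfrak m(p)\not\subset\mathfrak k_p$ for some $p\in S_0$. For each such $p$, Lemmas 2(a) and 5 show that $\bigoplus_{\mathfrak m(p)\not\subset\mathfrak k_p}\mathcal H_i$ has no almost invariant vectors. As $S_0$ is finite, the proposition follows. ∎

### 6.2. The translations

Clearly $\|\nu\|_T\le\|\nu\|_X$. Suppose, for a contradiction, that $\|\nu\|_T<1=\|\nu\|_X$.

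Replacing $\nu$ by $\check\nu*\nu$, we may assume that $\kappa(\nu)$ is a positive semidefinite operator. There are then unit vectors $\xi_n\in L_0^2(X)$ with $\int\|\kappa(g)\xi_n-\xi_n\|^2d\nu(g)\to0$. After passing to a subsequence, the Borel subgroup
$$G=\{g\in \mathrm{Aff}(X):\|\kappa(g)\xi_n-\xi_n\|\to0\}$$
has full $\nu$-measure.

For each $\alpha\in\theta(G)$, choose a lift $h_\alpha=u_\alpha\alpha\in G$. Let $H$ be the countable group generated by these lifts, and let $E$ be given by Proposition 6. Write each $g\in G$ as $g=u(g)h_{\theta(g)}$, with $u(g)\in G\cap U$.

Let $\nu_0$ be a convex combination, with all weights positive, of the images of $\nu$ under the maps $g\mapsto h\,u(g)h^{-1}$, $h\in H$. It is carried by $G\cap U$. For $w\in E_{\mathbb A}$, set
$$q(w)=\|1-e_w\|_{L^2(\nu_0)}.$$
The function $q$ is continuous, even and subadditive. For each $h\in H$, there is a constant $C_h$ such that
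$$\int|1-e_{hw}(u(g))|^2d\nu(g)\le C_h\,q(w)^2.\tag{10}$$

**Step 1. There is $\delta>0$ such that $q\ge\delta$ on $(D\cap E)\setminus0$.**

Otherwise choose nonzero $w_n\in D\cap E$ with $q(w_n)\to0$. Fix $\varepsilon>0$ and a finite set $Q\subset\theta(G)$ with $\theta_*\nu(Q)>1-\varepsilon$. In the amenable image of $H$ in $\mathrm{GL}(E)$, choose a finite nonempty set $F$ with $|\alpha F\triangle F|\le\varepsilon^2|F|$ for all $\alpha\in Q$.

By Dirichlet's theorem, we may multiply each $w_n$ by a positive integer, bounded independently of $n$, so that
$$|1-e_{\gamma w_n}(u_\alpha)|\le\varepsilon\qquad(\gamma\in F,\ \alpha\in Q).$$
By subadditivity, still $q(w_n)\to0$.

Let $p_n$ be the image of the uniform measure on $F$ under $\gamma\mapsto\gamma w_n$. Then $f_n=\sum_wp_n(w)^{1/2}e_w$ is a unit vector in $L_0^2(T)$. For $\alpha\in Q$,
$$\|\kappa(\alpha)f_n-f_n\|\le\|\alpha_*p_n-p_n\|_1^{1/2}\le\varepsilon,\qquad\|\kappa(u_\alpha)f_n-f_n\|\le\varepsilon .$$
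By (10), $\int\|\kappa(u(g))f_n-f_n\|^2d\nu(g)\to0$. Therefore $\limsup_n\|\kappa(\nu)f_n-f_n\|\le4\varepsilon$. For small $\varepsilon$, this contradicts $\|\nu\|_T<1$.

**Step 2. There is a basis $(x_j)$ of $\mathfrak u$, with $Rx_j\subset\log\Lambda$, that has the following property.** *If $w_n\in E_{\mathbb A}$ and $q(w_n)\to0$, then the real component of $w_n(x_j)$ tends to zero, and for large $n$ all its finite components are integral. In particular, $e(w_n(x_j))\to1$.*

Let $O$ be a compact neighbourhood of $0$ in $E_{\mathbb A}$ on which $q<\delta/2$. The group $E_{\mathbb A}/(D\cap E)$ is compact. By the pigeonhole principle, there is $J$ such that every $w\in E_{\mathbb A}$ satisfies $mw\in v+O$ for some $1\le m\le J$ and $v\in D\cap E$.

If $q(w)<\delta/(2J)$, then $q(v)<\delta$, so $v=0$ by Step 1. Thus $w$ lies in the compact set $\bigcup_{m\le J}m^{-1}O$.

We may choose $O$ with arbitrarily small real projection, which gives convergence at the real place. For one fixed $O$, the above compact set has bounded denominators at the finite places. Multiplying any basis of $\mathfrak u$ by a sufficiently divisible integer gives the required basis.

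**Step 3. The contradiction.**

By Proposition 6, the component of $\xi_n$ in $\bigoplus_{E_i\not\subset E}\mathcal H_i$ tends to zero. Also $\int\|\kappa(u)\xi_n-\xi_n\|^2d\nu_0(u)\to0$, and $U$ preserves each $\mathcal H_i$. We can therefore choose $i_n=(\mathfrak k_n,\ell_n)$ with $E_{i_n}\subset E$, and unit vectors $\eta_n\in\mathcal H_{i_n}$, such that
$$\int\|\kappa(u)\eta_n-\eta_n\|^2d\nu_0(u)\to0 .$$
Pass to a subsequence on which $s(i_n)=s$ is constant and $\|\kappa(\exp y)\eta_n-\eta_n\|\to0$ for all $y$ in a set $Y\subset\mathfrak u_{\mathbb A}$ with $\nu_0(\exp Y)=1$.

Consider the nonzero rational multilinear forms
$$B_n(y_1,\dots,y_s)=\ell_n\big([y_1,[y_2,\dots,y_s]]\bmod\mathfrak k_n\big),$$
where the bracket means $y_1$ if $s=1$. They vanish if any argument lies in $\mathfrak k_n+[\mathfrak u,\mathfrak u]$. So $B_n\in E_{i_n}^{\otimes s}\subset E^{\otimes s}$.

The iterated group commutator of $\exp y_1,\dots,\exp y_s$ acts on $\mathcal H_{i_n}$ by the scalar $e(B_n(y_1,\dots,y_s))$. This has two consequences.

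First, suppose all $y_j\in\log\Lambda$. The commutator then lies in $\Lambda$ and is central modulo $\exp\mathfrak k_{n,\mathbb A}$, so the scalar is $1$. Since $R$ is its own annihilator,
$$B_n(x_{j_1},\dots,x_{j_s})\in R.\tag{11}$$

Second, $e(B_n(y_1,\dots,y_s))\to1$ for all $y_1,\dots,y_s\in Y$.

We now replace the arguments by basis vectors, one at a time. Suppose, for some $0\le k<s$, that
$$e\big(B_n(x_{j_1},\dots,x_{j_k},y_{k+1},\dots,y_s)\big)\to1$$
for all indices and all $y_{k+1},\dots,y_s\in Y$. By dominated convergence, the functionals
$$w_n=B_n(x_{j_1},\dots,x_{j_k},\,\cdot\,,y_{k+2},\dots,y_s)\in E_{\mathbb A}$$
satisfy $q(w_n)\to0$. Step 2 then gives the same assertion for $k+1$.

At the last stage, Step 2 shows that each rational number in (11) tends to $0$ in $\mathbb R$ and is eventually integral at all primes of $S$. By (11), it is eventually an integer, hence eventually zero. So $B_n=0$ for large $n$, a contradiction. This proves Theorem C. ∎
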